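\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Levi{\mathsf{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Optimal Bases for Sparse Approximation:\\
The Mallat--Zeitouni Conjecture for Complex Gaussian Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mallat and Zeitouni conjectured that, among all orthonormal bases, the
Karhunen--Lo\`eve basis minimizes the mean square error of best $k$-term
approximation of a Gaussian vector. The conjecture was known for $k=1$, and
otherwise up to multiplicative factors. We prove it for circular complex
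Gaussian vectors, for every dimension $N$, every $k$, every covariance and
every unitary change of basis. The result also holds for the $q$-th power of
the $\ell^q$ error, $0<q\le2$. For real vectors, the setting of the original
question, we prove the case $k=N-1$ in the stronger form of a stochastic
domination. This settles dimension three, while the real cases
$2\le k\le N-2$ remain open. The main proof replaces sorting by counting the
coefficients above a threshold, and follows these counts along a Gaussian
interpolation through the eigenspaces of the covariance.
\end{abstract}

\section{Introduction}

How well a random signal can be approximated by a sparse one depends on its
distribution and on the basis in which it is written. Gribonval, Cevher and
Davies~\cite{GCD} fixed the basis and identified the distributions whose
independent and identically distributed (iid) samples are compressible. Here
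we fix a Gaussian distribution and look for the best basis. The question
arises in two familiar settings.

\subsubsection*{Transform coding}
A coder picks a basis knowing only the covariance of the source. It then sees
the signal and keeps its $k$ largest coefficients. When the retained positions
are fixed in advance, it is classical that the best choice is an eigenbasis of
the covariance, called a Karhunen--Lo\`eve (KL) basis. That argument says
nothing when the positions depend on the signal.

\subsubsection*{Branch selection}
A receiver with $N$ antennas applies a fixed unitary transform and combines
the $k$ strongest outputs. Under correlated Rayleigh fading the channel is a
circular complex Gaussian vector. Maximizing the mean captured energy is then
the same problem over $\C$.

\subsection{Best $k$-term approximation and the KL basis}

\begin{definition}[Best $k$-term error]
For $x\in\C^N$ and $q>0$, let $\sigma_k(x)_q^q$ be the sum of the $N-k$
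smallest of the numbers $|x_i|^q$. The relative error is
$\bar\sigma_k(x)_q:=\sigma_k(x)_q/\|x\|_q$.
\end{definition}

\begin{definition}[KL coordinates]\label{def:KL}
Given $\lambda_1\ge\dots\ge\lambda_N\ge0$, set
$X:=(\sqrt{\lambda_1}Z_1,\dots,\sqrt{\lambda_N}Z_N)$. In the \emph{real case}
the $Z_i$ are iid $\mathcal N(0,1)$. In the \emph{complex case} they are iid
with density $e^{-|z|^2}/\pi$ on $\C$.
\end{definition}

In any other orthonormal basis the coordinates are $UX$, with $U$ orthogonal
or unitary. The following question dates from 2000. It is Open Problem~1.1 in
Bandeira's collection~\cite{Ban}.

\begin{conjecture}[Mallat and Zeitouni~\cite{MZ}]\label{conj}
In the real case, $\E\,\sigma_k(X)_2^2\le\E\,\sigma_k(UX)_2^2$ for every
orthogonal matrix $U$ and every $1\le k<N$.
\end{conjecture}

Mallat and Zeitouni proved the case $k=1$. They used \v Sid\'ak's inequality
to replace $UX$ by independent variables with the same variances, and then
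applied majorization. An example of van Handel, reported in~\cite{MZ}, shows
that the first step is false already for $N=3$, $k=2$. Litvak and
Tikhomirov~\cite{LT} proved the conjecture up to a universal constant factor.
Recently Gao, Ji and Liu~\cite{GJL} showed that the energy retained in the KL
basis is optimal up to a factor $1+O(k^{-1/2})$. These three arguments control
$UX$ through the variances of its coordinates. We know of no earlier exact
result for a general covariance with $2\le k<N$, over either field.

\subsection{From order statistics to counts}

As in \cite[Proposition~1]{GCD}, sorting can
be traded for thresholding. For iid coordinates and $k/N\to\kappa$, it turns
the best $k$-term error into a moment truncated at the level exceeded by a
fraction $\kappa$ of the coordinates. In finite dimension the trade becomes
exact if all thresholds are kept:
\begin{equation}\label{eq:count}
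\sigma_k(x)_q^q=\int_0^\infty\big(\#\{i:|x_i|^2>\tau\}-k\big)_+\,
\theta(\tau)\,d\tau,\qquad \theta(\tau):=\tfrac q2\,\tau^{q/2-1}.
\end{equation}
Replacing the count by its mean gives back the truncated moment of~\cite{GCD}.
The corresponding layer-cake formula for the retained energy is used
in~\cite{GJL}.

The feature of~\eqref{eq:count} that we exploit is that a pure noise
coordinate can be \emph{subtracted} from a count. This lets us give a signal
one more coordinate than the KL model has, without giving it more noise.

\subsection{Structure of the paper}

Section~\ref{sec:main} states the results. Section~\ref{sec:interp} reduces
the complex case to a differential inequality, which
Section~\ref{sec:spare} solves by means of~\eqref{eq:count}.
Section~\ref{sec:real} treats the real case $k=N-1$, and
Section~\ref{sec:discussion} explains what remains open. The technical proofs
are in the Appendix.

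\section{Main results}\label{sec:main}

There are three conclusions, compared with earlier work in
Table~\ref{tab}.
\begin{enumerate}
\item For complex Gaussian vectors, no basis improves on the KL basis, at any
sparsity level.
\item The same is true for a pair of independent real Gaussian vectors with the
same covariance, approximated on a common support.
\item For a single real Gaussian vector, the smallest coefficient is
stochastically smallest in the KL basis.
\end{enumerate}

\subsection{Complex vectors}

\begin{theorem}\label{th:complex}
Let $X$ be as in the complex case of Definition~\ref{def:KL}. For every
unitary $N\times N$ matrix $U$, every $1\le k<N$ and every $0<q\le2$,
\[
\E\,\sigma_k(X)_q^q\le\E\,\sigma_k(UX)_q^q .
\]
\end{theorem}

For $q=2$, this says equivalently that the KL basis maximizes the mean energy
of the $k$ largest coefficients. If $X,X'$ are independent copies of a real
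vector, then $X+iX'$ is circular. Taking $U$ orthogonal gives the second
conclusion above. The theorem also extends to the relative error, which is the
measure of compressibility used in~\cite{GCD}.

\begin{corollary}
In the complex case, if $\lambda_1>0$, then
$\E\,\bar\sigma_k(X)_2^2\le\E\,\bar\sigma_k(UX)_2^2$.
\end{corollary}

\begin{proof}
Write $\|x\|_2^{-2}=\int_0^\infty e^{-s\|x\|_2^2}ds$. Weighting the law of $X$
by $e^{-s\|X\|_2^2}=e^{-s\|UX\|_2^2}$ replaces $\lambda_i$ by
$\lambda_i/(1+s\lambda_i)$, up to a normalizing factor that does not depend on
$U$. Apply Theorem~\ref{th:complex} for each $s$ and integrate.
\end{proof}

\subsection{Real vectors}

\begin{theorem}\label{th:real}
Let $X$ be as in the real case of Definition~\ref{def:KL}. For every
orthogonal matrix $U$ and every $\rho>0$,
\[
\Prob\big(\min_i|X_i|>\rho\big)\le\Prob\big(\min_i|(UX)_i|>\rho\big).
\]
\end{theorem}

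Integrating against $2\rho\,d\rho$ and adding the case $k=1$ of~\cite{MZ}, we
obtain the following. It covers the values of $N$ and $k$ in van Handel's
example.

\begin{corollary}
Conjecture~\ref{conj} holds for $k=N-1$ in every dimension, and for every $k$
when $N\le3$.
\end{corollary}

\begin{table}[ht]\centering
\caption{Optimality of the KL basis for an arbitrary covariance}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Setting & Guarantee & Source\\ \hline\hline
real, $k=1$ & exact & \cite{MZ}\\
real, all $k$ & error within a universal factor & \cite{LT}\\
real, all $k$ & retained energy within $1+O(k^{-1/2})$ & \cite{GJL}\\ \hline
real, $k=N-1$ & exact, in stochastic order & Theorem~\ref{th:real}\\
complex, all $k$ & exact, for all $0<q\le2$ & Theorem~\ref{th:complex}\\ \hline
\end{tabular}
\end{table}

\section{Interpolation through the eigenspaces}\label{sec:interp}

Both sides of each theorem are continuous in $\lambda$, so from now on we
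assume $\lambda_1>\dots>\lambda_N>0$. Let $Y_t$ be a centered Gaussian vector
(circular in the complex case) with covariance
\[
\Gamma_t:=U\diag\big((\lambda_i-t)_+\big)U^* .
\]
Then $Y_{\lambda_1}=0$, and $UX$ has the law of
$Y_{\lambda_N}+\sqrt{\lambda_N}Z$ with $Z=(Z_i)$ independent of
$Y_{\lambda_N}$. For $\lambda_{j+1}\le t\le\lambda_j$, the vector $Y_t$ lies in
the span $E_j$ of the first $j$ columns of $U$. Inside this interval,
$-d\Gamma_t/dt$ is the orthogonal projection onto $E_j$.

We differentiate expectations along this path, as in the comparison method of
Slepian and Kahane~\cite{Kah}. For a function $\Phi$ on $\C^N$, write
$\Levi\Phi:=(\partial^2\Phi/\partial\bar y_i\partial y_l)_{i,l}$. Put
\[
\Phi_N(\lambda_N,y):=\E\,\sigma_k(y+\sqrt{\lambda_N}Z)_q^q .
\]

\begin{prop}\label{prop:Phi}
In the complex case, for $0<q\le2$, there are functions $\Phi_j(t,y)$ on
$[\lambda_{j+1},\lambda_j]\times\C^N$, $1\le j<N$, with the following
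properties.
\begin{enumerate}
\item $\Phi_j$ is $C^1$ and its gradient in $y$ is locally Lipschitz in $y$.
The function, its first derivatives and its second derivatives in $y$ grow at
most polynomially.
\item $\Phi_{j+1}(\lambda_{j+1},\cdot)\ge\Phi_j(\lambda_{j+1},\cdot)$, and
$\Phi_1(\lambda_1,0)=\E\,\sigma_k(X)_q^q$.
\item For every $t$, almost every $y$ and every orthogonal projection $P$ of
rank $j$,
\begin{equation}\label{eq:sub}
\partial_t\Phi_j\le\tr(P\,\Levi\Phi_j).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:complex}]
Let $Y_t^\epsilon$ have covariance $\Gamma_t+\epsilon I$, so that it has a
density. Let $P$ be the projection onto $E_j$. For
$\lambda_{j+1}<t<\lambda_j$, differentiate the density and integrate by parts
twice, as property~1 allows. This gives
\[
\frac{d}{dt}\E\,\Phi_j(t,Y_t^\epsilon)
=\E\big[\partial_t\Phi_j-\tr(P\,\Levi\Phi_j)\big](t,Y_t^\epsilon)\le0 .
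\]
Integrating in $t$, letting $\epsilon\to0$ and using property~2, we get
\[
\E\,\Phi_{j+1}(\lambda_{j+1},Y_{\lambda_{j+1}})
\ge\E\,\Phi_j(\lambda_{j+1},Y_{\lambda_{j+1}})
\ge\E\,\Phi_j(\lambda_j,Y_{\lambda_j}).
\]
As $j$ runs from $N-1$ down to $1$, this chain starts at
$\E\,\sigma_k(UX)_q^q$ and ends at $\E\,\sigma_k(X)_q^q$.
\end{proof}

\section{Counting with one spare coordinate}\label{sec:spare}

When $U=I$, only the first $j$ coordinates of $Y_t$ are nonzero. If their
squared moduli are $w\in\R_+^j$, the conditional mean error is
\[
u_j(t,w):=\E\,\sigma_k\big(\sqrt{w_1}+\sqrt tZ_1,\dots,
\sqrt{w_j}+\sqrt tZ_j,X_{j+1},\dots,X_N\big)_q^q .
\]
We construct $\Phi_j$ by extending $u_j$, first to $j+1$ coordinates and then
to $N$.

\subsection{From $j$ to $j+1$ coordinates}

Fix $1\le j<N$ and put $n:=j+1$. For a threshold $\tau>0$, which we omit from
the notation, let
\[
p(w):=\Prob\big(|\sqrt w+\sqrt tZ_1|^2>\tau\big),\quad
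p_0:=p(0)=e^{-\tau/t},\quad r_0:=1-p_0,\quad
\eta(w):=\frac{p(w)-p_0}{r_0}.
\]
We have $\eta(w)\in[0,1)$, as is clear from~\eqref{eq:poisson} below. An
exceedance of $\tau$ can thus be generated in two rounds. A coordinate succeeds
in the first round with probability $\eta(w)$. If it fails, it gets a second
try with probability $p_0$.

Let $B_m$ be binomial with parameters $(m,p_0)$, independent of
$F:=\#\{l>j:|X_l|^2>\tau\}$. Define
\begin{equation}\label{eq:g}
g(s):=\theta\,\E(s+B_{j-s}+F-k)_+\quad(0\le s\le j),\qquad
g(j+1):=2g(j)-g(j-1).
\end{equation}
For $w\in\R_+^n$, let $R$ be a sum of $n$ independent Bernoulli variables with
means $\eta_i:=\eta(w_i)$, and set
\begin{equation}\label{eq:H}
H(t,w)=H^{(j)}(t,w):=\int_0^\infty\E\,g(R)\,d\tau .
\end{equation}
In words, $j+1$ coordinates take part in the first round, but the second round
is run as if there were only $j$. The function $H$ is symmetric in $w$. We write
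$H_i$ and $H_{il}$ for its partial derivatives in $w$, and
\[
A:=\diag(H_i)+\big(\sqrt{w_iw_l}\,H_{il}\big)_{i,l\le n}.
\]

\begin{prop}\label{prop:H}
The function $H$ has the following properties.
\begin{enumerate}
\item $H(t,(w,0))=u_j(t,w)$ for $w\in\R_+^j$, and
$H(\lambda_{j+1},w)\le u_{j+1}(\lambda_{j+1},w)$ for $w\in\R_+^n$.
\item $\partial_tH=\tr A-D$, where $D=D(t,w)$ is given by~\eqref{eq:D}.
\item If $w_i\ge w_l$ then $H_i\le H_l$. Hence $H(t,\cdot)$ is Schur-concave.
\item If $w_n=\min_iw_i$, then for every Hermitian $\Pi$ with
$0\preceq\Pi\preceq I$,
\begin{equation}\label{eq:key}
\tr\big(\Pi(A-H_nI)\big)\le D-H_n .
\end{equation}
\end{enumerate}
\end{prop}

The proof occupies Appendices~\ref{app:pde}--\ref{app:key}. The term $D$ is the
contribution of the subtracted noise coordinate. Inequality~\eqref{eq:key} is
the main step. It holds because each threshold contributes at most one positive
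eigenvalue to $A-H_nI$, and $D-H_n$ bounds the integral of these eigenvalues.

\subsection{From $j+1$ to $N$ coordinates}

Let $v\in\R_+^N$, sorted so that $v_1\ge\dots\ge v_N$, and let $n\le N$. Let
$r$ be the smallest index in $\{0,\dots,n-1\}$ such that
$v_{r+1}\le b:=(n-r)^{-1}\sum_{i>r}v_i$. Such an index exists, since $r=n-1$
qualifies. Set
\[
f_n(v):=(v_1,\dots,v_r,b,\dots,b)\in\R_+^n .
\]
This map keeps the large entries and spreads the remaining mass evenly. The
same splitting index appears in~\cite{LT} and in the formula for the
$k$-support norm~\cite{AFS}. We define
\begin{equation}\label{eq:Phi}
\Phi_j(t,y):=H^{(j)}\big(t,f_{j+1}(|y_1|^2,\dots,|y_N|^2)\big).
\end{equation}
Appendix~\ref{app:Phi} deduces Proposition~\ref{prop:Phi} from
Proposition~\ref{prop:H}.

\section{The smallest coefficient of a real vector}\label{sec:real}

The event in Theorem~\ref{th:real} is a product set, and this allows a different
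extension along the same path $Y_t$. Let
\[
\ell_t(x):=\log\Prob(|x+\sqrt tZ_1|>\rho),\qquad x\in\R .
\]
The heat equation gives $\partial_t\ell_t=\frac12(\ell_t''+\ell_t'^2)$. In
particular $\partial_t\ell_t(0)=\frac12\ell_t''(0)$. The following bounds are
proved in Appendix~\ref{app:ell}.

\begin{lemma}\label{le:ell}
For all $t>0$ and $x\in\R$, $\ -1/t<\ell_t''(x)\le\ell_t''(0)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:real}]
For $1\le j\le N$, $x\in\R^N$ and $y\in E_j$, put
\begin{align*}
G_j(t,x)&:=\sum_{i=1}^N\ell_t(x_i)-(N-j)\ell_t(0)+\sum_{l>j}\ell_{\lambda_l}(0),\\
W_j(t,y)&:=\min_{v\in E_j^\perp}\Big\{G_j(t,y+v)+\frac{\|v\|_2^2}{2t}\Big\}.
\end{align*}
This is a Hopf--Lax infimal convolution in the directions that receive no
noise. For $t\in[\lambda_N,\lambda_1]$, the function $G_j$ and its derivatives
are bounded. By Lemma~\ref{le:ell}, $G_j(t,x)+\|x\|_2^2/2t$ has the positive
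definite Hessian $C=\diag(1/t+\ell_t''(x_i))$. So the minimizer $v$ exists, is
unique, and is smooth in $(t,y)$.

Evaluate $G_j$ and $C$ at $x=y+v$. The component $\nabla^\perp G_j$ of the
gradient in $E_j^\perp$ equals $-v/t$. Writing $\nabla W_j$ and $\Delta W_j$ for
the gradient and Laplacian within $E_j$, we therefore have
\[
\partial_tW_j=\partial_tG_j-\tfrac12\|\nabla^\perp G_j\|_2^2,\qquad
\|\nabla W_j\|_2^2=\|\nabla G_j\|_2^2-\|\nabla^\perp G_j\|_2^2 .
\]
The Hessian of $W_j+\|y\|_2^2/2t$ is a Schur complement of $C$, namely the
inverse of the compression of $C^{-1}$ to $E_j$. By Cauchy interlacing it is
bounded, and its trace is at least the sum of the $j$ smallest eigenvalues of
$C$. Each of the other $N-j$ eigenvalues is at most $1/t+\ell_t''(0)$. Hence
\[
\Delta W_j\ge\Delta G_j-(N-j)\ell_t''(0).
\]
Since
$2\partial_tG_j=\Delta G_j+\|\nabla G_j\|_2^2-(N-j)\ell_t''(0)$, we conclude that
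\[
2\partial_tW_j\le\Delta W_j+\|\nabla W_j\|_2^2,\qquad\text{that is,}\qquad
\partial_te^{W_j}\le\tfrac12\Delta e^{W_j}.
\]
Thus $\E\,e^{W_j(t,Y_t)}$ is nonincreasing on $[\lambda_{j+1},\lambda_j]$ for
$j<N$.

At $t=\lambda_{j+1}$ we have $G_j=G_{j+1}$. Since
$E_j^\perp\supset E_{j+1}^\perp$, it follows that $W_j\le W_{j+1}$ on $E_j$ at
that time. Chaining these inequalities gives
\[
\Prob\big(\min_i|(UX)_i|>\rho\big)=\E\,e^{W_N(\lambda_N,Y_{\lambda_N})}
\ge e^{W_1(\lambda_1,0)} .
\]
For $y=0$ the function being minimized is even and convex, so $v=0$. Therefore
$W_1(\lambda_1,0)=\sum_l\ell_{\lambda_l}(0)=\log\Prob(\min_i|X_i|>\rho)$.
\end{proof}

\section{Concluding discussion}\label{sec:discussion}

For complex Gaussian data, the basis that is best for linear approximation is
also best for nonlinear approximation. We have not proved
Conjecture~\ref{conj} for real vectors with $2\le k\le N-2$. The first open case
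is $N=4$, $k=2$.

A small example shows where the two fields differ. Take $j=2$, $k=1$, $q=2$,
$t=1$ and $F=0$, and let $x_i=\sqrt{w_i}$. To first order in $w$,
\[
DI-A=\tfrac34\big(\diag(x_i^2)-\tfrac13xx^T\big),\qquad x\in\R^3,
\]
which is positive semidefinite with no room to spare. The same construction with
real noise gives a positive multiple of $\diag(x_i^2)-\frac12xx^T$, which is
indefinite when the $x_i$ are equal. So the real analogue of~\eqref{eq:key} is
false. The proof of Theorem~\ref{th:real} gets around this by letting the
extension depend on $E_j$. Combining that device with the counts of
Section~\ref{sec:spare} is a natural approach to the remaining cases.

\appendices

\section{Proof of Proposition~\ref{prop:H}, items 1 and 2}\label{app:pde}

Define
\begin{align*}
a(s)&:=\theta\,\Prob(s+B_{j-1-s}+F\ge k) &&(0\le s\le j-1),
& a(j)&:=a(j+1):=a(j-1),\\
c(s)&:=\theta\,\Prob(s+B_{j-2-s}+F=k-1) &&(0\le s\le j-2),
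& c(s)&:=0\quad(s\ge j-1).
\end{align*}
Conditioning on one trial of the binomial variable gives
\begin{equation}\label{eq:diff}
g(s+1)-g(s)=r_0\,a(s),\qquad a(s+1)-a(s)=r_0\,c(s)\qquad(0\le s\le j).
\end{equation}
Let $R_i$ be the sum $R$ with its $i$-th term omitted, and $R_{il}$ the sum with
terms $i$ and $l$ omitted. Put
\[
a_i:=\E\,a(R_i),\qquad c_i:=\E\,c(R_i),\qquad
c_{il}:=\E\,c(R_{il})\ \ (i\ne l),\qquad c_{ii}:=0,
\]
and
\begin{equation}\label{eq:D}
D:=\int\E\,a(R)\;\partial_tp_0 .
\end{equation}
Here and below, an unlabelled integral is over $\tau\in(0,\infty)$.

The mean $\E\,g(R)$ is affine in each $\eta_i$. So~\eqref{eq:diff} yields
\begin{equation}\label{eq:derivs}
H_i=\int a_i\,p'(w_i),\qquad H_{ii}=\int a_i\,p''(w_i),\qquad
H_{il}=\int c_{il}\,p'(w_i)p'(w_l)\quad(i\ne l).
\end{equation}
We use the standard Poisson mixture form of the noncentral chi-square law:
\begin{equation}\label{eq:poisson}
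p(w)=\Prob(M\le\nu),\qquad M\sim\text{Poisson}(\tau/t)\ \text{ and }\
\nu\sim\text{Poisson}(w/t)\ \text{ independent}.
\end{equation}
We have $0\le a,c\le\theta$. Also $\int\theta\,\Prob(M=m)$ is bounded in $m$,
because $q\le2$. These facts justify differentiating under the integral. They
also show that $H_i$, $H_{il}$ and $D$ are continuous and bounded on
$[\lambda_N,\lambda_1]\times\R_+^n$.

\emph{Item 1.} If $w_n=0$ then $\eta_n=0$, and $R+B_{j-R}+F$ has the law of the
number of exceedances in the definition of $u_j$. So~\eqref{eq:count} gives
$H=u_j$.

In the same way, $u_{j+1}=\int\E\,g^+(R)$, where
\[
g^+(s):=\theta\,\E(s+B_{j+1-s}+F^+-k)_+,\qquad
F^+:=\#\{l>j+1:|X_l|^2>\tau\}.
\]
At $t=\lambda_{j+1}$, the variable $F-F^+$ is Bernoulli with mean $p_0$. Hence
$g^+(s)=g(s)$ for $s\le j$. The sequence $g^+$ is convex, by the computation
that gave~\eqref{eq:diff}. Therefore $g^+(j+1)\ge g(j+1)$.

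\emph{Item 2.} Let a dot denote $\partial_t$, and put $p_i:=p(w_i)$. Then
\[
\dot g(s)=\dot p_0\,(j-s)\,a(s)\qquad(0\le s\le j+1).
\]
For $s\le j$ this is the derivative of a binomial mean. For $s=j+1$, use
$g(j+1)=g(j)+r_0a(j-1)$, in which only $r_0$ depends on $t$. We also have
\[
r_0\dot\eta_i=\dot p_i-(1-\eta_i)\dot p_0,\qquad
\sum_i(1-\eta_i)a_i=\E[(j+1-R)a(R)].
\]
Consequently
\[
\partial_t\E\,g(R)=\sum_ia_i\big(\dot p_i-(1-\eta_i)\dot p_0\big)
+\dot p_0\,\E[(j-R)a(R)]=\sum_ia_i\dot p_i-\dot p_0\,\E\,a(R).
\]
The heat equation on $\C$ reads $\dot p=p'+wp''$. Integrating in $\tau$ and
using~\eqref{eq:derivs} gives $\partial_tH=\tr A-D$. \qed

\section{One positive eigenvalue per threshold}\label{app:lor}

We need a theorem of Br\"and\'en and Huh; closely related results were obtained
independently in~\cite{ALOV}. A set $J\subset\mathbb N^d$ is \emph{M-convex} if,
whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is an index $l$ with
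$\alpha_l<\beta_l$ and $\alpha-e_i+e_l\in J$. The integer points of a box that
have a prescribed sum form such a set.

\begin{theorem}[{\cite[Section 2]{BH}}]\label{th:BH}
Let $f\ne0$ be a homogeneous polynomial of degree $n\ge2$ with nonnegative
coefficients and M-convex support. Suppose that every partial derivative of $f$
of order $n-2$ is a quadratic form with at most one positive eigenvalue. Then the
Hessian of $f$ has exactly one positive eigenvalue at every point with positive
coordinates.
\end{theorem}

\begin{lemma}\label{le:lor}
For every $\tau>0$, the matrix $(c_{il})_{i,l\le n}$ has at most one positive
eigenvalue.
\end{lemma}

\begin{proof}
We may assume that $c$ is not identically zero. We first show that $c$ is
log-concave. Let $\varphi_m(l):=\Prob(m-B_m-F=l)$. This is a shifted law of a sum
of independent Bernoulli variables, so it is log-concave in $l$. For $s\le j-2$
we have $c(s)=\theta\,\varphi_{j-2-s}(j-1-k)$. The recursion
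$\varphi_{m+1}(l)=p_0\varphi_m(l)+r_0\varphi_m(l-1)$ gives
\[
\varphi_{m+1}(l)^2-\varphi_m(l)\varphi_{m+2}(l)
=r_0^2\big(\varphi_m(l-1)^2-\varphi_m(l)\varphi_m(l-2)\big)\ge0 .
\]
It also shows that $\varphi_m(l)>0$ implies $\varphi_{m+1}(l)>0$. Set
$\beta_0=\beta_1:=0$ and $\beta_s:=c(s-2)$ for $2\le s\le n$. Then $\beta$ is
supported on an interval and $\beta_{s+1}^2\ge\beta_s\beta_{s+2}$.

Consider the polynomial
\[
f(z_0,z_1,\dots,z_n):=\sum_{S\subset\{1,\dots,n\}}\beta_{|S|}\,z_0^{\,n-|S|}
\prod_{i\in S}z_i ,
\]
whose support is M-convex. A nonzero derivative of order $n-2$ is taken once in
each of $s$ variables among $z_1,\dots,z_n$, and $m-2$ times in $z_0$, where
$m=n-s\ge2$. Let $\bar z$ be the mean of the $m$ remaining variables $z_i$,
$i\geq 1$. The derivative equals $(m-2)!/2$ times
\[
m(m-1)\big(\beta_sz_0^2+2\beta_{s+1}z_0\bar z+\beta_{s+2}\bar z^2\big)
-\beta_{s+2}\sum_i(z_i-\bar z)^2 ,
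\]
where the sum is over those variables. The first term is a binary form with
nonpositive determinant, and the second is negative semidefinite. So
Theorem~\ref{th:BH} applies.

At the point $z_0=1$, $z_i=\eta_i/(1-\eta_i)$ we have, for all $1\le i,l\le n$,
\[
c_{il}=\frac{\prod_m(1-\eta_m)}{(1-\eta_i)(1-\eta_l)}\;\partial_i\partial_lf .
\]
Thus $(c_{il})$ is congruent to a principal submatrix of the Hessian of $f$. The
case where some $\eta_i$ vanish follows by continuity.
\end{proof}

\section{Proof of Proposition~\ref{prop:H}, items 3 and 4}\label{app:key}

Dividing $t$, $w$ and $\lambda$ by $t$ multiplies $A$, $H_i$ and $D$ by a common
positive factor, so we take $t=1$. Let $M\sim\text{Poisson}(\tau)$ and
$\nu_i\sim\text{Poisson}(w_i)$ be independent, and write
$P_m:=e^{-\tau}\tau^m/m!$. By~\eqref{eq:poisson},
\begin{equation}\label{eq:pder}
\pi_i:=-\partial_\tau p_i=\E P_{\nu_i},\qquad p'(w_i)=\E P_{\nu_i+1},\qquad
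p''(w_i)=\E(P_{\nu_i+2}-P_{\nu_i+1}).
\end{equation}
Moreover $r_0\eta_i=\Prob(1\le M\le\nu_i)$ and $\dot p_0=\tau p_0=P_1$.

We use two elementary properties of the Poisson law:
\begin{align}
&\tau p_0\,\Prob(M>m)\le r_0P_{m+1}\le r_0\tau P_m\qquad(m\ge0),\label{eq:haz}\\
&\Prob(1\le M\le m)/P_m\ \text{ is nondecreasing in } m\ge1.\label{eq:rev}
\end{align}
For~\eqref{eq:haz}, note that
$\Prob(M>m)/P_{m+1}\le\sum_{l\ge0}\tau^l/(l+1)!=r_0/(\tau p_0)$. The ratio
in~\eqref{eq:rev} equals $\sum_{l=0}^{m-1}m(m-1)\cdots(m-l+1)\,\tau^{-l}$.

Put $\omega_i:=-\partial_\tau a_i$. We have $\partial_\tau P_m=P_{m-1}-P_m$, and
$\theta P_m$ vanishes at $0$ and at $\infty$ for $m\ge1$. Hence
\begin{equation}\label{eq:ibp}
\int a_i\,(P_{m-1}-P_m)=\int\omega_iP_m\qquad(m\ge1).
\end{equation}

\begin{lemma}\label{le:omega}
We have $\omega_i\ge0$ and $\sum_lc_{il}\pi_l\le\omega_i+p_0c_i$. This remains
true if some of the $\nu_l$ are replaced by fixed nonnegative integers.
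\end{lemma}

\begin{proof}
Let $b_l:=-r_0\,\partial_\tau\eta_l=\pi_l-p_0(1-\eta_l)$. Since
$r_0(1-\eta_l)=\Prob(M>\nu_l)$, inequality~\eqref{eq:haz} gives $b_l\ge0$.

As $\tau$ grows, $\theta$ does not increase (here we use $q\le2$), and neither
does $F$. Differentiating the binomial law, with $\partial_\tau p_0=-p_0$, we get
\[
-\partial_\tau a(s)\ge p_0\,(j-1-s)\,c(s)\ge0\qquad\text{for all } s.
\]
Together with~\eqref{eq:diff}, this yields
\[
\omega_i\ge\sum_lc_{il}b_l+p_0\,\E[(j-1-R_i)c(R_i)]\ge0 .
\]
Finally $\sum_lc_{il}(1-\eta_l)=\E[(j-R_i)c(R_i)]$, so the middle expression
equals $\sum_lc_{il}\pi_l-p_0c_i$.
\end{proof}

Put $\xi_i:=\sqrt{w_i}\,\E P_{\nu_i+1}$. By~\eqref{eq:derivs}, \eqref{eq:pder}
and~\eqref{eq:ibp},
\begin{equation}\label{eq:K}
A=\diag(H_i)+\int K_\tau,\qquad
K_\tau:=(c_{il}\xi_i\xi_l)_{i,l}-\diag\big(\omega_iw_i\,\E P_{\nu_i+2}\big).
\end{equation}
By Lemmas~\ref{le:lor} and~\ref{le:omega}, $K_\tau$ has at most one positive
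eigenvalue. To bound that eigenvalue, define the nonnegative quantities
\[
\alpha_i:=\E[P_{\nu_i+1};\,\nu_i\ge1],\qquad
\chi_i:=\tau\,\E[P_{\nu_i};\,\nu_i\ge1],\qquad
\delta_i:=\omega_i\alpha_i+p_0c_i\chi_i .
\]

\begin{lemma}\label{le:delta}
We have $K_\tau\preceq\diag(\delta_i)$ and $\int\delta_i\le D-H_i$.
\end{lemma}

\begin{proof}
We use the identities $\tau P_m=(m+1)P_{m+1}$ and
$w_i\Prob(\nu_i=m)=(m+1)\Prob(\nu_i=m+1)$. With the Cauchy--Schwarz inequality,
they give
\[
\frac{\xi_i^2}{\pi_i}\le w_i\,\E\frac{P_{\nu_i+1}^2}{P_{\nu_i}}=\chi_i,\qquad
\chi_i=\E[(\nu_i+1)P_{\nu_i+1};\,\nu_i\ge1]=w_i\,\E P_{\nu_i+2}+\alpha_i .
\]
For $z\in\C^n$ we have
$2\xi_i\xi_l|z_iz_l|\le\xi_i^2|z_i|^2\pi_l/\pi_i+\xi_l^2|z_l|^2\pi_i/\pi_l$.
Hence, by Lemma~\ref{le:omega},
\[
(c_{il}\xi_i\xi_l)_{i,l}\preceq\diag\Big(\chi_i\sum_lc_{il}\pi_l\Big)
\preceq\diag\big(\chi_i(\omega_i+p_0c_i)\big).
\]
Subtracting the diagonal term in~\eqref{eq:K} proves the first claim.

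For the second, $\E\,a(R)-a_i=r_0\eta_ic_i$. Therefore, by~\eqref{eq:ibp},
\begin{align*}
D-H_i&=\int\tau p_0\,r_0\eta_i\,c_i+\int a_i\,\E(P_1-P_{\nu_i+1})\\
&=\int\tau p_0\,c_i\,\Prob(1\le M\le\nu_i)
+\int\omega_i\,\Prob(2\le M\le\nu_i+1).
\end{align*}
This is at least $\int\delta_i$, because $\chi_i=\tau\,\Prob(1\le M=\nu_i)$ and
$\alpha_i=\Prob(2\le M=\nu_i+1)$.
\end{proof}

\begin{lemma}\label{le:two}
If $w_i\ge w_l$, then $\int(\delta_i-\delta_l)_+\le H_l-H_i$.
\end{lemma}

\begin{proof}
Let $i\ne l$. We condition on $\nu_i$ and $\nu_l$. For an integer $m\ge0$ put
$\eta^{[m]}:=\Prob(1\le M\le m)/r_0$ and
\begin{align*}
a^{[m]}&:=(1-\eta^{[m]})\,\E\,a(R_{il})+\eta^{[m]}\,\E\,a(R_{il}+1),
&\omega^{[m]}&:=-\partial_\tau a^{[m]},\\
c^{[m]}&:=(1-\eta^{[m]})\,c_{il}+\eta^{[m]}c^+,
&c^+&:=\E\,c(R_{il}+1).
\end{align*}
Thus $a^{[m]},\omega^{[m]},c^{[m]}$ are the values of $a_i,\omega_i,c_i$ when
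$\nu_l$ is replaced by $m$. In particular $\omega^{[m]}\ge0$,
and~\eqref{eq:ibp} holds for $a^{[m]}$ and $\omega^{[m]}$. Define
\[
d(m,m'):=\mathbf 1_{m\ge1}\big(\omega^{[m']}P_{m+1}+\tau p_0\,c^{[m']}P_m\big),
\qquad h(m,m'):=\int a^{[m']}P_{m+1}.
\]
Then $\delta_i=\E\,d(\nu_i,\nu_l)$ and $H_i=\E\,h(\nu_i,\nu_l)$. Exchanging the
arguments gives $\delta_l$ and $H_l$.

For $m>m'$, set
\[
\psi(m,m'):=\omega^{[m']}P_{m+1}+c_{il}\,\Prob(m'<M\le m)\,P_m\ \ge0 .
\]
We claim that
\begin{equation}\label{eq:claims}
d(m,m')-d(m',m)\le\psi(m,m'),\qquad \int\psi(m,m')\le h(m',m)-h(m,m').
\end{equation}
For the first inequality, split $c^{[m']}$ into its two parts.
By~\eqref{eq:haz},
\[
\tau p_0(1-\eta^{[m']})\le P_{m'+1}\le\Prob(m'<M\le m),
\]
so the term of $d(m,m')$ containing $c_{il}$ is at most the second term of
$\psi$. By~\eqref{eq:rev} and $\eta^{[0]}=0$,
\[
\eta^{[m']}P_m\le\mathbf 1_{m'\ge1}\,\eta^{[m]}P_{m'},
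\]
so the term containing $c^+$ is at most $d(m',m)$.

For the second inequality, write
\[
h(m',m)-h(m,m')=\int a^{[m]}(P_{m'+1}-P_m)+\int(a^{[m]}-a^{[m']})P_m
+\int a^{[m']}(P_m-P_{m+1}).
\]
The first integral is nonnegative by~\eqref{eq:ibp}, since $m\ge m'+1$. In the
second, $a^{[m]}-a^{[m']}=c_{il}\,\Prob(m'<M\le m)$ by~\eqref{eq:diff}. The third
equals $\int\omega^{[m']}P_{m+1}$. This proves~\eqref{eq:claims}.

Since $w_i\ge w_l$, the weights
\[
\mu(m,m'):=\Prob(\nu_i=m,\nu_l=m')-\Prob(\nu_i=m',\nu_l=m)
\]
are nonnegative for $m>m'$, and they do not depend on $\tau$. Hence
\[
\delta_i-\delta_l=\sum_{m>m'}\mu(m,m')\big(d(m,m')-d(m',m)\big)
\le\sum_{m>m'}\mu(m,m')\,\psi(m,m').
\]
The right side is nonnegative, so it also bounds $(\delta_i-\delta_l)_+$. Its
integral is at most $\sum_{m>m'}\mu(m,m')(h(m',m)-h(m,m'))=H_l-H_i$.
\end{proof}

\begin{proof}[Proof of items 3 and 4]
Item 3 follows from Lemma~\ref{le:two} and the Schur--Ostrowski criterion. For
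item 4, let
\[
K_\tau':=K_\tau-\diag\big((\delta_i-\delta_n)_+\big).
\]
Since $K_\tau'\preceq K_\tau$, this matrix has at most one positive eigenvalue.
By Lemma~\ref{le:delta}, $K'_\tau\preceq\delta_nI$. Therefore
$\tr(\Pi K_\tau')\le\delta_n$ whenever $0\preceq\Pi\preceq I$.
By~\eqref{eq:K} and Lemma~\ref{le:two}, $A-H_nI\preceq\int K_\tau'$. So
\[
\tr\big(\Pi(A-H_nI)\big)\le\int\delta_n\le D-H_n . \qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:Phi}}\label{app:Phi}

\emph{The map $f_n$.} Let $v$ be sorted, and put
$b_s:=(n-s)^{-1}\sum_{i>s}v_i$. We have $b_{s+1}<b_s$ exactly when
$v_{s+1}>b_s$. Once $v_{s+1}\le b_s$, the same holds at all later indices. It
follows that $b=\min_{s<n}b_s$ and
\[
f_n(v)=\big(\max(v_1,b),\dots,\max(v_n,b)\big).
\]
So $f_n$ is continuous, and it is linear on each of finitely many polyhedral
cones covering $\R_+^N$.

Padded with zeros, $f_n(v)$ majorizes $v$. It is the least vector with at most
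$n$ nonzero entries that does so. Indeed, the sorted partial sums of any such
vector are concave in the index. They dominate those of $v$ up to index $r$, and
they reach the total at index $n$. So they dominate the partial sums of $f_n(v)$,
which are affine between $r$ and $n$. In particular, $f_n(v)$ majorizes
$f_{n+1}(v)$ when $n<N$.

\emph{Property 1.} On each cone, the derivative of $H(t,f_n(v))$ in $v_i$ is the
partial derivative of $H$ with respect to a coordinate whose value is
$\max(v_i,b)$. By the symmetry of $H$, the choice of that coordinate does not
matter. Hence the gradient is continuous across the cones. The second derivatives
are bounded on each cone, so the gradient is Lipschitz in $v$. Substituting
$v_i=|y_i|^2$, and using item 2 of Proposition~\ref{prop:H} for $\partial_t$,
gives property~1.

\emph{Property 2.} Let $t=\lambda_{j+1}$ and $v_i=|y_i|^2$. For $j\le N-2$, items
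3 and 1 of Proposition~\ref{prop:H} give
\[
H^{(j+1)}(t,f_{j+2}(v))\ge H^{(j+1)}\big(t,(f_{j+1}(v),0)\big)
=u_{j+1}(t,f_{j+1}(v))\ge H^{(j)}(t,f_{j+1}(v)).
\]
For $j=N-1$, the map $f_N$ only sorts. So $\Phi_N(t,y)=u_N(t,f_N(v))$, and the
last inequality above suffices. Finally,
$\Phi_1(\lambda_1,0)=u_1(\lambda_1,0)=\E\,\sigma_k(X)_q^q$.

\emph{Property 3.} For almost every $y$, the vector $v$ has positive entries and
lies in the interior of one of the cones. Relabel the coordinates so that $v$ is
sorted. Let $w=f_n(v)$, and let $J$ be the $n\times N$ Jacobian of $f_n$ at $v$.
It has an $r\times r$ identity block, and a complementary block all of whose
entries are $1/(n-r)$. Define
\[
T_{mi}:=J_{mi}\,\bar y_i/\sqrt{w_m}.
\]
Then $TT^*$ is block diagonal. One block is the identity, and the other has size
$n-r$ and all entries $1/(n-r)$. Thus $TT^*$ is a projection and $\|T\|\le1$.

Since $H_m=H_n$ for $m>r$, the chain rule gives
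\[
\Levi\Phi_j=H_nI_N+T^*(A-H_nI_n)\,T .
\]
Let $P$ be an orthogonal projection of rank $j$, and put $\Pi:=I_n-TPT^*$. Then
$0\preceq\Pi\preceq I_n$. Using~\eqref{eq:key} and $n=j+1$, we obtain
\begin{align*}
\tr(P\,\Levi\Phi_j)&=jH_n+\tr(A-H_nI_n)-\tr\big(\Pi(A-H_nI_n)\big)\\
&\ge jH_n+\tr A-(j+1)H_n-(D-H_n)\\
&=\tr A-D=\partial_t\Phi_j .
\end{align*}
This is~\eqref{eq:sub}. \qed

\section{Proof of Lemma~\ref{le:ell}}\label{app:ell}

By scaling we take $t=1$. The function $\ell_1(x)+x^2/2$ is the logarithm of the
Laplace transform of a measure that is not a point mass. Its second derivative is
therefore positive, which is the lower bound.

For the upper bound, put $z:=x^2/2$ and $\zeta:=\rho^2/2$. The variable
$(x+Z_1)^2/2$ has a Gamma law with random shape $\nu+\frac12$, where
$\nu\sim\text{Poisson}(z)$. Let $\gamma_m$ be the probability that a Gamma
variable of shape $m+\frac12$ exceeds $\zeta$. Then
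\[
\ell_1(x)=h(z),\qquad h(z):=-z+\log\sum_{m\ge0}\gamma_m\frac{z^m}{m!}.
\]
Integration by parts gives
$\gamma_{m+1}-\gamma_m=\zeta^{m+1/2}e^{-\zeta}/\Gamma(m+\frac32)$. Hence
\[
\frac{\gamma_m}{\gamma_{m+1}-\gamma_m}
=\Big(m+\frac12\Big)\int_1^\infty s^{m-1/2}e^{-\zeta(s-1)}\,ds .
\]
This increases with $m$, so $\gamma_{m+1}/\gamma_m$ decreases.

Now $1+h'(z)$ is the mean of $\gamma_{m+1}/\gamma_m$ under weights proportional
to $\gamma_mz^m/m!$. Its derivative is $1/z$ times the covariance of $m$ and
$\gamma_{m+1}/\gamma_m$ under these weights, which is nonpositive. Thus $h$ is
concave, and
\[
\ell_1''(x)=h'(z)+x^2h''(z)\le h'(0)=\ell_1''(0).
\]
This proves the lemma. \qed

\end{document}
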